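# Anomalies on Orbifolds with Wilson Lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study anomaly cancellation on an $S^1/Z_2$ orbifold whose boundary conditions break the gauge group. Here an anomaly-free low energy spectrum is known not to guarantee consistency. We show that the anomalies at both fixed points, perturbative and global, can be cancelled by a properly quantized bulk topological term if and only if the zero modes are free of triangle and Witten anomalies for *every* value of the Wilson line. This holds for any gauge algebra, any bulk Dirac and brane Weyl fermions, and any twists that preserve each simple factor and fix the abelian ones. For a simple group with inner twists two vacua suffice, and often one.

## 1 Introduction

A gauge theory on $S^1/Z_2$ can have chiral zero modes, and so it can be anomalous. Arkani-Hamed, Cohen and Georgi [1] found that the anomaly sits on the two fixed planes and does not depend on the fermion mass profile. They concluded that the 5-dimensional theory is consistent whenever its zero modes are anomaly free. Their calculation was perturbative, and their boundary conditions left the gauge group unbroken.

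The localization has proved very general [2–6], but the conclusion has not. With different parities at the two ends, a Chern-Simons term may be needed even when there are no zero modes [2, 3]. When the boundary conditions break the gauge group, there are models with anomaly-free zero modes that no Chern-Simons term can repair [4, 7, 8]. The accepted procedure is therefore to examine each fixed point separately [5]. In heterotic orbifolds this can be done through auxiliary models, one for each fixed point [9]. In gauge-Higgs models the anomaly of the lightest modes is known to change with the Wilson line, while the conditions for cancellation at the fixed points do not [10].

Is there, then, a consistency condition that low energy physics cannot see? We will show that there is not, provided we look at all the classical vacua of the theory. We take the gauge group to be
$$G=U(1)^k\times G_1\times\cdots\times G_s \tag{1.1}$$
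with each $G_i$ compact, simple and simply connected. Every compact connected group has a finite cover of this form. The twists at the two fixed points may be inner or outer, and need not commute. We require only that they map each $G_i$ to itself and act trivially on $U(1)^k$.

A Wilson line $g\in G$ leaves a group $K_g$ unbroken, with fermion zero modes in a representation $Z_g$. Our main result is that the following three statements are equivalent.

**(a)** A properly quantized bulk topological term cancels the complete anomaly, perturbative and global, at both fixed points.

**(b)** For every $g$, the representation $Z_g$ of $K_g$ has no anomaly of any kind on spin manifolds.

**(c)** For every $g$,
$$\operatorname{tr}_{Z_g}X^3=\operatorname{tr}_{Z_g}X=0\qquad\text{for all generators $X$ of $K_g$,} \tag{1.2}$$
and $Z_g$ has no Witten anomaly [11] under any homomorphism $SU(2)\to K_g$.

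The substance is that (c) implies (a). The textbook 4-dimensional conditions force the fixed point anomalies to have the form of a bulk term, fix its levels to be integers, and remove all remaining global anomalies. To our knowledge this implication is new even at the perturbative level. Section 6 reduces the test for inner twists to a short list of vacua, and Section 7 shows that the conditions on the twists cannot be dropped.

Throughout, we cancel anomalies without adding light fields, so we exclude Green-Schwarz mechanisms. We do not treat symplectic Majorana fermions, or bundles of a quotient of $G$ that fail to lift to $G$.

## 2 The 4-dimensional anomaly

We first collect the 4-dimensional facts that we need. Generators are Hermitian. A set of Weyl fermions defines a virtual representation $V$ of a compact group $K$, in which right-handed fields count with a minus sign. Its complete anomaly is the function [12–14]
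$$\xi_V(\Sigma)=\tfrac12\left(\eta+\dim\ker\right)\mod 1 , \tag{2.1}$$
computed from the Dirac operator on closed spin 5-manifolds $\Sigma$ with a $K$ connection. If $\Sigma$ bounds a spin manifold $\Lambda$ over which the connection extends, the index theorem gives, with a suitable orientation,
$$\xi_V(\partial\Lambda)=\int_\Lambda I_V\mod 1,\qquad I_V=\frac16\operatorname{tr}_VX^3-\frac{p_1}{24}\operatorname{tr}_VX,\qquad X=\frac{F}{2\pi}. \tag{2.2}$$

We call any additive, gauge invariant function of such backgrounds a *phase* if it obeys (2.2) for some invariant polynomial $I$. Besides $\xi_V$, each integer characteristic class $c$ of degree six defines a phase, its Chern-Simons invariant $\mathrm{CS}[c]$ [15]. A phase with $I=0$ is a homomorphism $\Omega_5(BK)\to\mathbb R/\mathbb Z$, where $\Omega$ denotes spin bordism.

If $V$ is real, an antilinear operator of square $-1$ anticommutes with the Dirac operator. Then $\eta=0$ and the kernel has even dimension, so $\xi_V=0$.

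For a homomorphism $\phi:SU(2)\to K$, let $\Sigma_\phi$ be $S^4\times S^1$, with periodic spin structure and one instanton embedded by $\phi$. The Witten anomaly is $\xi_V(\Sigma_\phi)$, which is half the number of instanton zero modes modulo one. The bordism class of $\Sigma_\phi$ is additive in the instanton class in $\pi_3(K)$. It is zero if $\phi$ extends to $U(2)$, because $\Omega_5(BU(2))=0$ [16].

We need one more fact, which tells us where other global anomalies can hide. The roles of long roots and of torsion in $\pi_1$ are known [14, 17], but we prove the precise form that we use.

*Let $H$ be compact and connected, with $\pi_1(H)=\mathbb Z^d\oplus\mathbb Z_2^r$. Suppose that a homomorphism $\rho:SO(3)^r\to H$ induces an isomorphism onto the torsion of $\pi_1(H)$. Then $\Omega_5(BH)$ is generated by backgrounds induced by $\rho$, together with the $\Sigma_\phi$ for the long root $SU(2)$ of each simple factor of $H$.*

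To see this, take any compact connected $K$. Write $\pi=\pi_1(K)$, let $B^2\pi$ be the Eilenberg-MacLane space with second homotopy group $\pi$, and let $\tilde K$ be the simply connected cover of the semisimple part of $K$. The fibration $B\tilde K\to BK\to B^2\pi$ has a 3-connected fiber and a simply connected base. By the Serre spectral sequence, $H_n(BK,B\tilde K)\to \tilde H_n(B^2\pi)$ is bijective for $n\le5$ and onto for $n=6$. Hence $\Omega_5(BK,B\tilde K)=\Omega_5(B^2\pi)$, and we have an exact sequence
$$\Omega_5(B\tilde K)\to\Omega_5(BK)\to\Omega_5(B^2\pi)\to\Omega_4(B\tilde K). \tag{2.3}$$
The last group is torsion free and the one before it is finite. The middle map is therefore onto.

Next, for any space $C$,
$$\Omega_5(C\times\mathbb{CP}^\infty)=\Omega_5(C)\oplus\Omega_3^{\mathrm{Spin}^c}(C).$$
The second summand vanishes for $C=B^2\pi$, which has $H_1=H_3=0$. Free summands of $\pi$ thus do not affect $\Omega_5(B^2\pi)$. Applying (2.3) to both $SO(3)^r$ and $H$, we find that every class in $\Omega_5(BH)$ is a class induced by $\rho$ plus a class from $\Omega_5(B\tilde H)$.

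Finally, the long root $SU(2)$ of a simple, simply connected group generates both its $\pi_3$ and its $\pi_4$ [18]. The corresponding map from a wedge of 4-spheres to $B\tilde H$ is therefore 5-connected, and so is onto on $\Omega_5$. Since $\Omega_5(S^4)$ is generated by $S^4\times S^1$, this proves the statement.

## 3 Chiral fermions in five dimensions

Let $y\in[0,L]$ be the extra coordinate, and let $a=0,L$ label the fixed points. The twist at $a$ is an automorphism $\sigma_a$ of $G$ with $\sigma_a^2=1$, and
$$A_\mu(x,a-y)=\sigma_aA_\mu(x,a+y),\qquad A_4(x,a-y)=-\sigma_aA_4(x,a+y). \tag{3.1}$$
The gauge group at $a$ is the subgroup $H_a$ fixed by $\sigma_a$.

We use the following facts from the classification of involutions [19]. The part of $H_a$ in each $G_i$ is connected. Its fundamental group is $0$, $\mathbb Z$ or $\mathbb Z_2$, and it is semisimple in the last case. For a nontrivial inner twist it is a maximal connected subgroup of full rank, and for a suitable choice of simple roots it contains all of them but one. The outer twists give
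$$\begin{aligned}
SU(N)&\to SO(N)\ \text{ or }\ Sp(N/2), && N\ge3,\\
Spin(2n)&\to Spin(2n-1)\ \text{ or }\ \bigl(Spin(p)\times Spin(q)\bigr)/\mathbb Z_2, && n\geq4,\ \ p,q\ge3\text{ odd},\\
E_6&\to F_4\ \text{ or }\ Sp(4)/\mathbb Z_2 .
\end{aligned}\tag{3.2}$$
We regard $SU(2)$ and $Spin(5)$ as $Sp(1)$ and $Sp(2)$, and $Spin(6)$ as $SU(4)$.

The bulk Dirac fermions form an arbitrary representation $R$ of $G$, with action
$$S=\int d^4x\int_0^Ldy\;\bar\psi\,\bigl(i\gamma^\mu D_\mu-\gamma_5D_4-m(y)\bigr)\psi . \tag{3.3}$$
Here $m(y)$ is any Hermitian matrix commuting with $G$. The parities are unitary matrices $P_a$ with $P_a^2=1$ and $P_aR(h)P_a=R(\sigma_ah)$. Their eigenspaces $R_a^\pm$ are representations of $H_a$. For the components with $\gamma_5\psi_\pm=\pm\psi_\pm$, the boundary conditions are
$$\psi_+(x,a)\in R_a^+,\qquad\psi_-(x,a)\in R_a^- . \tag{3.4}$$
We call $\psi_+$ left-handed. We also allow Weyl fermions at $y=a$ in an arbitrary representation $B_a$ of $H_a$.

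Any background with $A_\mu=0$ and $A_4=A_4(y)$ is flat, and hence is a classical vacuum [20]. It is characterized by the Wilson line $g$ from $0$ to $L$, which can be any element of $G$. We consider all such vacua, whether or not they minimize the one-loop potential. The unbroken group is
$$K_g=\{h\in H_0:\ ghg^{-1}\in H_L\}. \tag{3.5}$$
It acts on representations of $H_L$ through $ghg^{-1}$. It may be disconnected, and its rank may be smaller than that of $G$.

To count zero modes, let $U$ be the matrix that evolves solutions of $(D_4+m)\psi_+=0$ from $0$ to $L$. Solutions of $(-D_4+m)\psi_-=0$ then evolve with $(U^\dagger)^{-1}$. Follow $U$ by the projection onto $R_L^-$, to obtain a map $R_0^+\to R_L^-$ that commutes with $K_g$. By (3.4), its kernel consists of the left-handed zero modes, and the kernel of its adjoint consists of the right-handed ones. Their difference is $R_0^+-R_L^-$, whatever $m(y)$ may be. Including the brane fields,
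$$Z_g=V_0-V_L\ \text{ restricted to }K_g,\qquad V_0\equiv R_0^++B_0,\qquad V_L\equiv R_L^--B_L . \tag{3.6}$$
Additional gauge invariant masses only remove vector-like pairs.

## 4 Calculation of the Anomaly

We need the fixed point anomalies beyond perturbation theory. We obtain them by combining two known devices: the boundary condition used in [13], and the use of boundary fermions to change boundary conditions [21].

Start with the reference conditions
$$\psi_+(x,0)=0,\qquad\psi_-(x,L)=0 . \tag{4.1}$$
For a constant mass $M>0$, integration by parts in $y$ gives
$$\begin{aligned}
\|(D_4+M)\psi_+\|^2&=\|D_4\psi_+\|^2+M^2\|\psi_+\|^2+M|\psi_+(L)|^2,\\
\|(-D_4+M)\psi_-\|^2&=\|D_4\psi_-\|^2+M^2\|\psi_-\|^2+M|\psi_-(0)|^2 .
\end{aligned}\tag{4.2}$$
No mode is lighter than $M$, even at the boundaries. Pauli-Villars fields obeying (4.1) therefore provide a gauge invariant regulator. With this regulator, a fermion obeying (4.1) has no anomaly for any $m(y)$.

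Now add a left-handed field $\lambda_0$ in $R_0^+$ at $y=0$ and a right-handed field $\lambda_L$ in $R_L^-$ at $y=L$. Couple them to the bulk by
$$\mu\int d^4x\,\bigl[\bar\lambda_0\,\psi_-(x,0)+\bar\lambda_L\,\psi_+(x,L)+\text{h.c.}\bigr]. \tag{4.3}$$
As $\mu\to\infty$ the $\lambda_a$ become Lagrange multipliers. They set to zero the $R_0^+$ part of $\psi_-(0)$ and the $R_L^-$ part of $\psi_+(L)$, and they release the same parts of $\psi_+(0)$ and $\psi_-(L)$. This turns (4.1) into (3.4).

A gauge invariant mass does not change an anomaly, so we may read off the answer at $\mu=0$. The complete anomaly is
$$\xi_{V_0}\ \text{ at }y=0,\qquad-\xi_{V_L}\ \text{ at }y=L . \tag{4.4}$$

We may still add a topological term to the bulk action. Such a term is a phase for the full group $G$, and this requirement is what quantizes its coefficients. By inflow it contributes $-\beta$ to the anomaly at $y=0$ and $+\beta$ at $y=L$, where $\beta$ is that phase up to orientation. Statement (a) is thus the existence of a phase $\beta$ for $G$ with
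$$\xi_{V_0}=\beta|_{H_0},\qquad\xi_{V_L}=\beta|_{H_L}. \tag{4.5}$$

A change of regulator only shifts $\beta$. In particular, a parity symmetric regulator corresponds in perturbation theory to a shift by $\frac12I_R$. It turns the anomaly at each end into that of $B_a+\frac12(R_a^+-R_a^-)$, which is the familiar result of [1–5].

It is now easy to see that (a) implies (b). A $K_g$ background induces an $H_0$ background and an $H_L$ background, and the associated $G$ backgrounds are gauge equivalent through $g$. The two values of $\beta$ agree, so (3.6) and (4.5) give $\xi_{Z_g}=0$. Statement (c) is a special case of (b). It remains to construct $\beta$ from (c).

## 5 Anomaly Cancellation

We assume (c). We first find the polynomial of $\beta$, then show that its coefficients are properly quantized, and finally remove the global anomalies.

### 5.1 Triangle anomalies

Let $f_0$ and $f_L$ be invariant polynomials on the Lie algebras $\mathfrak h_0$ and $\mathfrak h_L$. Call them *matched* if
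$$f_0(X)=f_L(X')\qquad\text{whenever $X\in\mathfrak h_0$ and $X'\in\mathfrak h_L$ are conjugate in $G$.} \tag{5.1}$$
By (1.2) and (3.6), the linear traces in $V_0$ and $V_L$ are matched, and so are the cubic traces. We will show that *a matched homogeneous pair of degree at most three is the restriction of a single $G$-invariant polynomial.*

First let $G$ be simple, with Cartan subalgebra $\mathfrak t$ and Weyl group $W$. Conjugating a twist only relabels the Wilson lines. We may therefore take $\sigma_a$ to be a Dynkin diagram automorphism $\tau_a$ followed by conjugation by a torus element. The subspace $\mathfrak t_a\subset\mathfrak t$ fixed by $\tau_a$ is then a Cartan subalgebra of $\mathfrak h_a$ [19]. By Chevalley's restriction theorem, it is enough to find a $W$-invariant polynomial on $\mathfrak t$ that equals $f_a$ on $\mathfrak t_a$.

**Both twists inner.** Here $\mathfrak t_0=\mathfrak t_L=\mathfrak t$, and (5.1) gives $f_0(X)=f_L(wX)$ for all $w\in W$. So $f_0=f_L$, and this polynomial is $W$-invariant.

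**One twist outer.** Suppose that $\sigma_0$ is outer and $\sigma_L$ is inner. Let $f$ be the average of $f_L$ over $W$. Since $f_L(wX)=f_0(X)$ for $X\in\mathfrak t_0$, we have $f=f_0$ on $\mathfrak t_0$. The difference $u=f_L-f$ has zero average and vanishes on
$$\mathcal S=\bigcup_{w\in W}w\,\mathfrak t_0 . \tag{5.2}$$
We must show that $u=0$. For $Spin(2n)$ the set $\mathcal S$ consists of $n\ge4$ hyperplanes, so this is immediate.

For $SU(N)$ and $E_6$, the set $\mathcal S$ contains the span of any set of mutually orthogonal roots. For $SU(N)$ this is clear from $\mathfrak t_0=\{x_j=-x_{N+1-j}\}$. In $E_6$, the roots orthogonal to one, two or three mutually orthogonal roots form the systems $A_5$, $A_3$ and $A_1$. Hence $W$ is transitive on orthogonal sets of each size. Moreover $\mathfrak t_0$ is spanned by a maximal such set, namely the highest roots of the nested diagrams $E_6\supset A_5\supset A_3\supset A_1$.

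Consider any cubic that vanishes on $\mathcal S$, and let $u_{ijk}$ be its symmetric trilinear form evaluated on the simple roots $\alpha_i,\alpha_j,\alpha_k$.

- If no two of the nodes $i,j,k$ are joined, then $u_{ijk}=0$.
- If $i$ and $j$ are joined, vanishing on $\alpha_i+\alpha_j$ gives $u_{iij}=-u_{ijj}$.
- If in addition a third node $k$ is joined to neither, then $u(\gamma,\gamma,\alpha_k)=0$ for $\gamma=\alpha_i,\ \alpha_j,\ \alpha_i+\alpha_j$. Hence $u_{ijk}=0$.
- A chain of three nodes spans a system $A_3=D_3$ with roots $\pm e_p\pm e_q$. The cubic vanishes on its three coordinate planes, so it equals $c\,x_1x_2x_3$ there. It vanishes on the plane of either link only if $c=0$.

The diagram is connected, so the cubic is determined by $u_{iij}$ on a single link. For $SU(N)$ it must then be a multiple of $\operatorname{tr}X^3$, which does vanish on $\mathcal S$. For $E_6$ it is zero, because the span of the $D_4$ subdiagram is spanned by four orthogonal roots.

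No nonzero polynomial of lower degree vanishes on $\mathcal S$, since its multiples would include two independent cubics. In all cases, then, $u$ is $W$-invariant. Its average is zero, so $u=0$.

**Both twists outer.** If $\tau_0=\tau_L$, then $f_0=f_L$ on $\mathfrak t_0$, and this polynomial is invariant under the elements of $W$ that commute with $\tau_0$. These act on $\mathfrak t_0$ as a Weyl group of type $B_n$ or $F_4$, which is irreducible and contains $-1$. The polynomial is therefore zero in odd degree, and a multiple of the Killing form in degree two.

The case $\tau_0\ne\tau_L$ occurs only for $Spin(8)$. Each $\mathfrak h_a$ is $so(7)$ or $so(5)\oplus so(3)$, and neither has invariants of odd degree. In suitable coordinates on $\mathfrak t_0$, the intersection $\mathfrak t_0\cap\mathfrak t_L$ is the plane $x_1=x_2+x_3$. On this plane $W$ induces the Weyl group of $G_2$. After subtracting a multiple of the Killing form, we may thus assume that the quadratics $f_0$ and $f_L$ vanish there. But $f_0$ has the form $\sum_jc_jx_j^2$, and such a form vanishes on this plane only if it is zero. By triality the same holds for $f_L$.

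**Products.** Now let $G$ be as in (1.1). In (5.1) we can rescale the components in each factor independently. We may therefore assume that $f_0$ and $f_L$ are homogeneous in each factor. Terms that involve only $U(1)^k$ are matched only if they are equal, and terms that involve a single $G_i$ have just been treated. In all other terms, the degree in each $G_i$ is at most two.

Regard the $\mathfrak h_0$ and $\mathfrak h_L$ invariants of such a degree as functions on the set of conjugate pairs $(X,X')$ for $G_i$. This loses no information. Indeed, if $f_0$ vanishes on that set then $(f_0,0)$ is matched. So $f_0$ comes from a $G_i$-invariant of degree at most two that vanishes on $\mathfrak h_L$, and such an invariant is zero. The same holds for $f_L$.

We thus have two spaces of functions $\mathcal A_i$ and $\mathcal B_i$, whose intersection consists of the $G_i$-invariants. For $U(1)^k$ the two spaces coincide. The identity
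$$\Bigl(\bigotimes_i\mathcal A_i\Bigr)\cap\Bigl(\bigotimes_i\mathcal B_i\Bigr)=\bigotimes_i(\mathcal A_i\cap\mathcal B_i) \tag{5.3}$$
completes the argument.

### 5.2 Quantization

Write a generator as $X=Y+\sum_iX_i$, with $Y$ in the abelian factor. We have shown that $I_{V_0}$ and $I_{V_L}$ are restrictions of a single polynomial
$$I=I_{\rm ab}(Y)+\sum_i\ell_i(Y)\,q_i(X_i)+\sum_i\frac{k_i}{6}\operatorname{tr}_{F_i}X_i^3 . \tag{5.4}$$
Here $I_{\rm ab}$ is the polynomial of $V_{\rm ab}=V_0|_{U(1)^k}$, and it contains the whole gravitational term. The $\ell_i$ are linear. The integer class $q_i$ is the instanton number, normalized to one on the coroot $\theta_i^\vee$ of the highest root. The last sum runs over the factors $SU(N)$ with $N\ge3$, and $F_i$ is the defining representation. When both twists of such a factor are outer, the cubic trace vanishes at both ends, and we choose $k_i=0$.

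The coroot $\theta_i^\vee$ is fixed by every diagram automorphism, so it lies in $\mathfrak h_0$. Let $Y$ have integer charges, and let $(b,c)$ run over the eigenvalues of $(Y,\theta_i^\vee)$ in $V_0$. Equation (5.4) gives $\frac12\sum bc^2=\ell_i(Y)$ and $\sum b^2c=0$. Hence
$$\ell_i(Y)=\sum\frac{bc\,(b+c)}2\in\mathbb Z . \tag{5.5}$$

If the twist of an $SU(N)$ factor is inner at $a$, then $X=\operatorname{diag}(1,1,-2,0,\dots,0)$ lies in $\mathfrak h_a$. Its eigenvalues $c$ in $V_a$ are integers with zero sum, and so
$$k_i=-\sum\frac{c^3-c}6\in\mathbb Z . \tag{5.6}$$

It follows that
$$\beta=\xi_{V_{\rm ab}}+\sum_i\mathrm{CS}[\ell_iq_i]+\sum_ik_i\,\xi_{F_i} \tag{5.7}$$
is a well defined phase for $G$, with polynomial (5.4). It consists of integer-level Chern-Simons terms and of the phases produced by heavy bulk fermions.

### 5.3 Global anomalies

The remainders
$$\delta_a=\xi_{V_a}-\beta|_{H_a} \tag{5.8}$$
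have zero polynomial, so they are homomorphisms on $\Omega_5(BH_a)$. We evaluate them on the generators found in Section 2.

First we need the map $\rho$. A factor of $H_a$ with fundamental group $\mathbb Z_2$ has the form $\tilde H/\{1,z\}$. It is enough to find a homomorphism $SU(2)\to\tilde H$ taking $-1$ to $z$, and we can do this in each simple factor of $\tilde H$.

- For $SU(2n)$ and $Sp(n)$, use $n$ doublets.
- For the element of $Spin(n)$ that acts trivially on vectors, use $Spin(3)$.
- For the other two central involutions of $Spin(4n)$, use the action of $SU(2)$ on $\mathbb H^n$ and its mirror image.
- For $E_7$, use the principal $SU(2)$.

There are no other central elements of order two. On a background induced by $\rho$, every representation is real and the $U(1)^k$ field is trivial. Both $\xi_{V_a}$ and (5.7) vanish there, and so does $\delta_a$.

We are left with the values $\delta_a(\Sigma_\phi)\in\{0,\frac12\}$ on root $SU(2)$'s, which we call signs. If $\phi_0:SU(2)\to H_0$ and $\phi_L:SU(2)\to H_L$ are conjugate by $g$, then $\phi_0$ maps into $K_g$. The Witten condition in (c) then says that
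$$\delta_0(\Sigma_{\phi_0})=\delta_L(\Sigma_{\phi_L}). \tag{5.9}$$

Most signs vanish automatically. Suppose that a root $\gamma$ of $H_a$ has charge one under some circle in the maximal torus of $H_a$. That circle extends the root $SU(2)$ to a homomorphism from $U(2)$, and the sign is zero.

If there is no such circle, $\gamma/2$ is a weight of $H_a$. Then $\gamma$ is a long root of a symplectic factor whose defining representation is by itself a representation of $H_a$. For an inner twist $\gamma/2$ is also a weight of $G_i$, which must therefore be $Sp(n)$. Among the outer twists (3.2), only $SU(2n)\to Sp(n)$ qualifies. We treat these two cases in turn.

**$G_i=Sp(n)$.** Each end has the group $Sp(n)$ with one sign, $Sp(p)\times Sp(q)$ with two signs, or $U(n)$ with none. We claim that all the signs present are equal.

If neither end has $U(n)$, this follows from (5.9), because all long root $SU(2)$'s are conjugate in $Sp(n)$. The only other case with more than one sign has $Sp(p)\times Sp(q)$ at one end and $U(n)$ at the other. Take the diagonal subgroup of the two long root $SU(2)$'s. It acts on the defining representation as two doublets plus singlets, just as $SU(2)\subset U(2)\subset U(n)$ does. The two embeddings are therefore conjugate in $Sp(n)$. By (5.9) the two signs add to zero, so they are equal.

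If the common sign is $\frac12$, add to $\beta$ the phase $\xi_{F_i}$ of the defining representation. This is the discrete theta angle of $Sp(n)$. It has zero polynomial, and it removes all these signs.

**$G_i=SU(2n)$, $n\geq2$, broken to $Sp(n)$ at one end.** The long root $SU(2)$ of $Sp(n)$ acts as a single doublet. If the other twist is inner, this $SU(2)$ is conjugate to a root $SU(2)$ at the other end. That sign is zero, so by (5.9) ours is too.

If the other twist is outer, it leaves either $SO(2n)$, which has no sign, or $Sp(n)$, whose sign equals ours by (5.9). In this situation $k_i$ was not fixed by the polynomial. Changing it from $0$ to $1$ removes the sign when necessary.

Each of these adjustments affects only its own factor, and none changes the value of $\beta$ on backgrounds induced by $\rho$. After making them, $\delta_0$ and $\delta_L$ vanish on a set of generators, and hence vanish identically. This is (4.5), and the equivalence of (a), (b) and (c) is proved.

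Note that (c) says nothing about the discrete part of $K_g$. Since (c) implies (b), all discrete gauge anomalies in all vacua cancel automatically.

## 6 How many vacua are needed?

Suppose that both twists are inner, and take them in a common maximal torus $T$. Let $b$ be the number of simple factors that are broken at both ends. Then *it is enough to check (c) in $1+b$ vacua.* For a simple group this is at most two.

The vacuum $g=1$ shows that $I_{V_0}$ and $I_{V_L}$ agree on $\mathfrak t$. This common polynomial is then invariant under the Weyl groups of both $H_0$ and $H_L$. For each of the $b$ factors, $H_0$ contains all the simple roots but one. Choose a Wilson line that represents the reflection in the missing root. Equation (1.2) in this vacuum gives invariance under that reflection. Altogether we obtain invariance under $W$, which is all that we needed from Section 5.1.

For an $Sp(n)$ factor with no $U(n)$ end, the same vacua show that the sign is a $W$-invariant function on the long roots, and hence a constant. If the ends are $U(n)$ and $Sp(p)\times Sp(q)$, their Weyl groups already generate $W$. We then use the extra vacuum for the diagonal $SU(2)$ of Section 5.3 instead.

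We can also say when the original criterion of [1] survives. Let $G$ be simple and not $Sp(n)$, let the twists be inner, and pick any vacuum that preserves the rank. Relabel it as $g=1$. *The triangle conditions in this one vacuum imply (a) for every fermion content, unless $H_0=H_L\ne G$ and this group has a $U(1)$ or $SU(N\ge3)$ factor.*

There are no signs to check here. We only need the common polynomial, which is odd in $X$, to be $W$-invariant. If $H_0=H_L$ and we are not in the exceptional case, either this group is $G$ or the polynomial is zero. If $H_0\ne H_L$, let $W'$ be the group generated by the two Weyl groups.

- For simply laced $G$, the roots whose reflections lie in $W'$ are closed under addition. They define a subalgebra containing both $\mathfrak h_0$ and $\mathfrak h_L$. By maximality it is the whole algebra, so $W'=W$.
- For $G_2$ and $F_4$, the Weyl group of every possible $H_a$ contains $-1$, so the polynomial vanishes.
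- For $Spin(2n+1)$, the twist $\sigma_a$ acts as $-1$ on a subset $S_a$ of the $n$ rotation planes. The Weyl group of $H_a$ contains every sign change that flips an even number of the planes in $S_a$. Since $S_0\neq S_L$, these two subgroups generate all sign changes. Thus $-1\in W'$, and again the polynomial vanishes.

In the exceptional case the criterion does fail. The group $H_0=H_L$ then has a representation whose polynomial does not come from $G$. If there is a $U(1)$ factor, take a charged singlet. Otherwise $G$ is not $SU(N)$, and any representation with a cubic anomaly will do. Placing this representation at $y=0$ and its conjugate at $y=L$ gives a vector-like spectrum that violates (4.5).

## 7 Examples

We end with models that show what the extra vacua detect, and where the result stops.

The counterexample of [8] has $G=SU(2)$ broken to the same $U(1)$ at both ends. It has a left-handed fermion of charge $+1$ at $y=0$ and one of charge $-1$ at $y=L$. At $g=1$ the spectrum is vector-like. At $g=i\sigma_2$ the Wilson line reverses the charge at $y=L$, and we find two left-handed fermions of charge $+1$. The inconsistency is an ordinary triangle anomaly in the second vacuum.

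Vacua that reduce the rank can be essential. Break $Sp(2)$ to $Sp(1)\times Sp(1)$ at $y=0$ and to $U(2)$ at $y=L$. Put a single doublet of the first $Sp(1)$ at $y=0$. Every vacuum of full rank has $K_g=U(1)^2$ and a vector-like spectrum. Yet (4.5) has no solution, because any $\beta$ takes the same value on the two conjugate $Sp(1)$'s. The failure appears as a Witten anomaly in the vacuum that preserves their diagonal subgroup.

The last three models show that our assumptions on the boundary conditions cannot be dropped. Each satisfies (b) but not (a).

First, replace $U(2)$ in the previous model by the maximal torus, which is not the fixed group of an involution. Now every $K_g$ is abelian, and the doublet is vector-like in every vacuum. The obstruction at $y=0$ remains.

Second, let $G=SU(2)\times SU(2)$. Let $\sigma_0$ exchange the factors, and let $\sigma_L$ leave $U(1)\times U(1)$, with Cartan coordinates $(x,x')$. Put fermions of charges $(1,1)$, $(1,-1)$ and $(-2,0)$ at $y=L$. On every $K_g$ the doublets of the two factors are equivalent, so these fermions form a real representation. But their cubic trace is $6x(x'^2-x^2)$, and $G$ has no cubic invariant.

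Third, let $G=U(1)\times SU(2)$. Let $\sigma_0$ be charge conjugation of the $U(1)$, and let $\sigma_L$ break $SU(2)$ to $U(1)$. Put fermions of charges $(2,1)$, $(-2,1)$, $(0,-1)$ and $(0,-1)$ at $y=L$. Every vacuum has $K_g=\mathbb Z_2\times U(1)$ and a vector-like spectrum. In coordinates $(Y,x)$ the cubic trace is $24Y^2x$, which is not invariant under $G$.
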